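\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}

\title{Levinson's theorem in all degrees and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

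\begin{abstract}
Read as an index theorem, Levinson's theorem equates two integers. We show that it is the degree zero part of a statement about homotopy types. For $n$-channel potentials on a half-line, and for scalar potentials in dimension $d\ge3$, we determine the homotopy type of the space of potentials with $N$ bound states and identify the map which sends a potential to its scattering matrix. Half-bound states are allowed. This yields all cohomological identities of Levinson type, together with a converse whose range of validity is exact.
\end{abstract}

\section{Introduction}

Levinson's theorem recovers the number of bound states of a Hamiltonian from its scattering matrix, up to a correction caused by half-bound states. Kellendonk and Richard \cite{KR07} showed that it computes the index of the wave operator, and that the correction is part of a winding number. They proved this on the line, for point interactions and for potentials which are $O(|x|^{-5/2-\epsilon})$. They also remarked that richer $K$-groups might carry identities of Levinson type which were not yet known.

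We determine these identities for potential scattering, and we decide how far they can be reversed. The winding number is the simplest invariant of the map which sends a potential to its scattering matrix. We identify this map completely, up to homotopy. For example, the real potentials on $\R^3$ with $N\ge1$ bound states and no zero energy state form a classifying space $BO(N-1)$. The scattering map is then the standard inclusion of $BO(N-1)$ in $BO$, followed by the Bott map.

The theorem of \cite{KR07} has been developed in \cite{KR08}, extended to potentials decaying faster than $x^{-2}$ on the half-line in \cite{In}, and extended to higher dimensions in \cite{KR12,RT,AR}. See also the review \cite{Ri} and the spectral flow formulation \cite{ACLR}. These results concern one Hamiltonian at a time, and we claim no novelty at that level. The closest earlier work is \cite{KPR}, where the index map is applied to families of Aharonov--Bohm operators and the Chern number of a bundle of bound states is obtained from scattering data. Theorem \ref{T1} carries that idea over to potentials, in real $K$-theory when the potential is scalar. Our main results are Theorems \ref{T2} and \ref{T3} and Corollary \ref{Cor}, for which we know of no earlier counterpart. They are also related to Arnold's question \cite{Ar} of how closely families of differential operators imitate families of symmetric matrices.

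Section \ref{s2} recalls the known theorem and fixes the two settings. The results are stated in Section \ref{s3}, and the index of a family is computed in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the proofs in dimension one and in dimension at least three.

\section{The known form of Levinson's theorem}\label{s2}

For a pair $H_0,H$ with asymptotically complete wave operators, put $\Om=\Om_-$ and $S=\Om_+^*\Om_-$. Then $P_p=1-\Om\Om^*$ is the projection on the bound states. We write $S(k)$ for the scattering matrix at energy $k^2$ and $A$ for the generator of dilations.

The $C^*$-algebra $\E$ of \cite{KR07} is generated by $1$ and the products $\eta(A)\psi(H_0)$. Here $\eta$ and $\psi$ are continuous on $[-\infty,\infty]$ and $[0,\infty]$, with values in the compact operators on the space in which $S(k)$ acts. The quotient map $q$ by the compact operators restricts $\eta\psi$ to the boundary of the square $[0,\infty]\times[-\infty,\infty]$. An element with invertible image under $q$ is Fredholm, and its index is the winding number $w$ of this image \cite{KR08,KR12}. The theorem of \cite{KR07} states that $S$ is continuous on $[0,\infty]$ and
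\begin{equation}\label{form}
\Om=1+T(S-1)+K,\qquad T=\tfrac12\big(1-R(A)\big),\qquad K\text{ compact}.
\end{equation}
Here $R=r_e$ on even functions and $R=r_o$ on odd ones, with $r_{e/o}(x)=-\tanh\pi x\mp i/\cosh\pi x$. Thus $q(\Om)$ is a loop based at $1$, and
\begin{equation}\label{lev}
w(q(\Om))=-\Tr P_p .
\end{equation}

We consider two settings. In both, $\V_{N,M}$ is the set of potentials with $N$ negative eigenvalues, counted with multiplicity, and $M$ independent half-bound states.

\medskip\noindent\textbf{Setting I.} Let $H=-\partial_x^2+V$ in $L^2(\R_+;\C^n)$. The potential is Hermitian, with norm $\|V\|=\int_0^\infty(1+x)|V|\,dx<\infty$. We fix a boundary condition $\mathsf a g(0)+\mathsf b g'(0)=0$, where $(\mathsf a,\mathsf b)$ has rank $n$ and $\mathsf a\mathsf b^*$ is Hermitian. For $H_0$ we take $-\partial_x^2$ with $(1-J)g(0)=0=(1+J)g'(0)$, where $J=J^*=J^{-1}$. Even and odd refer to $J=\pm1$.

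Folding the line at the origin gives $n=2$, a diagonal potential, and the matrix $J$ which exchanges the components. Both examples of \cite{KR07} are therefore included.

A half-bound state is a bounded zero energy solution $\phi$ which obeys the boundary condition. Let $P_0$ be the orthogonal projection of $\C^n$ onto the limits $\phi(\infty)$; it has rank $M$. Put $G=U(n)$.

\medskip\noindent\textbf{Setting II.} Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2(\R^d)$, with $d\ge3$. Fix $\rho>2$ and put $v=(1+|x|^2)^{-\rho/4}$. The potential is real and lies in the closure of $C_c^\infty$ for the norm $\sup|V|/v^2$.

The case $M=0$ means that $H\phi=0$ has no nonzero solution in the homogeneous Sobolev space $\dot H^1$. For $d=3$ and $\rho>7$ we also admit $M=1$. This means that the solutions in $\dot H^1$ are the multiples of a function $\phi\notin L^2$, which is equivalent to $\int V\phi\neq0$. We put $P_0=0$ if $M=0$. If $M=1$, then $P_0$ is the projection of $L^2(\mathbb S^2)$ onto the constants.

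Complex conjugation $\mathcal C$ exchanges $\Om_+$ and $\Om_-$. On $L^2(\mathbb S^{d-1})$ it induces the map $(cg)(\omega)=\overline{g(-\omega)}$. Hence $S(k)$ belongs to
\[
G=\{U\text{ unitary on }L^2(\mathbb S^{d-1}):\ U-1\text{ compact},\ cUc=U^*\},
\]
which is a model of the stable symmetric space $U/O$.

\medskip
In Setting II, and in Setting I with the Dirichlet condition for both operators, one has $S(0)=1-2P_0$ and $S(\infty)=1$. Up to parametrization, the loop $q(\Om)$ is then
\begin{equation}\label{loop}
e^{i\theta P_0}\quad(0\le\theta\le\pi)\qquad\text{followed by}\qquad S(k)\quad(0\le k\le\infty).
\end{equation}

\section{Topological approach}\label{s3}

A family is a continuous map defined on a finite CW complex $X$. Write $\mathbf K(X)$ for $K^0(X)$ in Setting I and for $KO^0(X)$ in Setting II. Let $z$ be a scalar loop based at $1$ with winding number one.

We use Bott's periodicity theorems \cite{Bo,Mil} in the following form. After enlarging $n$ in Setting I, every family of based loops in $G$ is homotopic to
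\begin{equation}\label{bott}
1+(z-1)P+(\bar z-1)P'.
\end{equation}
Here $P$ and $P'$ are mutually orthogonal families of finite rank projections, commuting with $c$ in Setting II. The class $w_X=[P]-[P']$ defines a bijection from homotopy classes, stable ones in Setting I, onto $\mathbf K(X)$. If $X$ is a point, $w_X$ is the winding number.

\begin{theorem}\label{T1}
In both settings \eqref{form} holds, and $q(\Om)$ and $P_p$ depend continuously on $V\in\V_{N,M}$. For every family in $\V_{N,M}$,
\begin{equation}\label{fam}
w_X(q(\Om))=-[P_p]\quad\text{in }\mathbf K(X).
\end{equation}
In Setting I, let $X$ be a closed oriented manifold of dimension $2j\ge2$. If $S$ is of class $C^1$ on $[0,\infty]\times X$ for some parametrization of $[0,\infty]$, then
\begin{equation}\label{chern}
\frac{-j!}{(2\pi i)^{j+1}(2j+1)!}\int_{\R_+\times X}\tr\,(S^*dS)^{2j+1}
=\int_X\Big(\ch_j(P_p)+\tfrac12\ch_j(P_0)\Big).
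\end{equation}
\end{theorem}

Half-bound states thus have weight one half in every degree. The next two theorems describe the map $V\mapsto q(\Om)$ itself. Let $F_N$ be the space of loops in $U(n)$ which are polynomials in $\bar z$, equal $1$ at $z=1$, and have determinant $\bar z^N$.

\begin{theorem}\label{T2}
In Setting I with the Dirichlet condition, there is a map $\gamma:\V_{N,M}\to F_N$, homotopic to $q(\Om)$ as a map into the loops of $U(n)$, such that
\[
(\gamma,P_0):\V_{N,M}\longrightarrow F_N\times\Gr_M(\C^n)
\]
is a weak homotopy equivalence.

On the line, the real scalar potentials with $\int(1+|x|)|V|\,dx<\infty$ which have $N$ bound states and $M\in\{0,1\}$ half-bound states form a weakly contractible space.
\end{theorem}

\begin{theorem}\label{T3}
In Setting II the space $\V_{0,M}$ is weakly contractible. For $N\ge1$, the real bound states orthogonal to the ground state form a universal bundle: its classifying map
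\[
\V_{N,M}\longrightarrow BO(N-1)
\]
is a weak homotopy equivalence.
\end{theorem}

In the Dirichlet case and in Setting II, let $\mathcal S_{N,M}$ be the space of \emph{all} continuous paths $S:[0,\infty]\to G$ with $S(\infty)=1$ and $S(0)=1-2P_0$ for which the loop \eqref{loop} has winding number $-N$. In the Dirichlet case $P_0$ may be any projection of rank $M$. Relation \eqref{lev} says exactly that scattering maps $\V_{N,M}$ into $\mathcal S_{N,M}$. The table gives the homotopy types of the two spaces and defines an integer $m$.

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 &$\V_{N,M}$&$\mathcal S_{N,M}$&$m$\\\hline\hline
I, Dirichlet, $n\ge2$&$F_N\times\Gr_M(\C^n)$&$\{\text{loops in }SU(n)\}\times\Gr_M(\C^n)$&$2N+1$\\\hline
II, $N\ge1$&$BO(N-1)$&$BO$&$N-1$\\\hline
\end{tabular}
\end{center}

\begin{corollary}\label{Cor}
In the two cases of the table the following holds.

\textup{(a)} Every cohomology class of $\V_{N,M}$, with coefficients in $\Z$ or $\Z_2$, is the pullback of a class of $\mathcal S_{N,M}$. In the first case the cohomology is generated by the Chern classes of $P_p$ and $P_0$. In the second, $H^*(\V_{N,M};\Z_2)$ is the polynomial ring on the first $N-1$ Stiefel--Whitney classes of $P_p$.

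\textup{(b)} The scattering map $\V_{N,M}\to\mathcal S_{N,M}$ is $m$-connected and not $(m+1)$-connected. Hence, if $\dim X\le m$, every family in $\mathcal S_{N,M}$ is homotopic to the scattering matrix of a family of potentials. If $\dim X<m$, two families of potentials are homotopic in $\V_{N,M}$ if and only if their scattering matrices are homotopic in $\mathcal S_{N,M}$.
\end{corollary}

\begin{proof}
Closing a path as in \eqref{loop} identifies $\mathcal S_{N,M}$, up to homotopy, with the loops of winding number $-N$, times $\Gr_M(\C^n)$ in the first case.

The homology of the loop space of $SU(n)$ is $\Z[b_1,\dots,b_{n-1}]$, with $b_j$ in degree $2j$, compatibly with the inclusions in $n$. Mitchell \cite{Mi} showed that $F_N$ is a connected complex with cells of even dimension only, and that its homology maps isomorphically onto the polynomials of degree at most $N$ in the $b_j$; see also \cite{Se}. The first relative homology class is therefore $b_1^{N+1}$, and (b) follows from the Hurewicz theorem. The homology of $F_N$ is also a direct summand of that of the stable loop space $BU$. Together with \eqref{fam} this gives (a).

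In the second case the positive ground state spans a trivial line bundle. By \eqref{fam} and Theorem \ref{T3}, the scattering map is the standard map $BO(N-1)\to BO$. Its fibre $O/O(N-1)$ has its first nontrivial homotopy in degree $N-1$, which gives (b). Part (a) is the standard description of the cohomology of $BO(N-1)$ \cite[\S7 and Problem 15-C]{MS}.
\end{proof}

Part (a) says that no cohomological invariant of a family of Hamiltonians escapes the scattering matrix. Part (b) is the converse of Levinson's theorem.

The simplest new identity in $\R^3$ concerns a closed path of potentials, along which the Slater determinant of the bound states returns to itself up to a sign. By \eqref{fam}, this sign is a homotopy invariant of $S$. By Theorem \ref{T3}, both signs occur when $N\ge2$, and the path contracts in $\V_{N,M}$ exactly when the sign is positive.

\section{Computing the index of a family}\label{s4}

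\begin{lemma}\label{ind}
Suppose that \eqref{form} holds along a family, that $S$ is continuous on $[0,\infty]\times X$, and that $\Om$ is norm continuous. In Setting II suppose also that $M=0$. Then \eqref{fam} holds.
\end{lemma}

\begin{proof}
In Setting I, consider families in $\E$ with invertible image under $q$. Their index class depends only on the homotopy class of the image, and does not change when trivial channels are added. The loop \eqref{bott} is the image of
\begin{equation}\label{model}
1\otimes(1-P-P')+\omega\otimes P+\omega'\otimes P',
\end{equation}
where $\omega,\omega'$ are fixed scalar elements of $\E$ with images $z,\bar z$. Their indices are $1$ and $-1$, so the index class of \eqref{model} is $[P]-[P']$. The index class of $\Om$ is $-[P_p]$, and \eqref{fam} follows.

In Setting II we have to keep track of real structures. For any loop $S$ in $G$, the operator $\Om_S=1+T(S-1)$ is Fredholm and $S^*\mathcal C$ is an antiunitary involution. From $\mathcal CA\mathcal C=-A$ we get $\mathcal CT\mathcal C=1-T$, and hence
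\[
\mathcal C\,\Om_S=\Om_S\,S^*\mathcal C .
\]
So $\Om_S$ is a real Fredholm operator from the fixed space of $S^*\mathcal C$ to that of $\mathcal C$. A family of loops therefore has a homotopy invariant index in $KO^0(X)$. On \eqref{bott}, the operator $\Om_S$ and the real structures have the product form \eqref{model}, so this index is $w_X$.

The wave operator obeys the same relation, since $\mathcal C\Om=\Om_+\mathcal C=\Om S^*\mathcal C$. By \eqref{form}, the segment from $\Om$ to $\Om_S$ consists of real Fredholm operators. This gives \eqref{fam}.
\end{proof}

We next deduce \eqref{chern} from \eqref{fam}. For a smooth family of projections $P$ and $U=e^{i\theta P}$, direct computation on $[0,2\pi]\times X$ gives
\[
\tr\,(U^*dU)^{2j+1}=i(2j+1)(-4)^j\sin^{2j}(\theta/2)\,d\theta\wedge\tr P(dP)^{2j}.
\]
Recall that $\ch_j(P)=\frac1{j!}(\frac i{2\pi})^j\tr P(dP)^{2j}$. Consequently the functional
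\[
U\longmapsto\frac{j!}{(2\pi i)^{j+1}(2j+1)!}\int\tr\,(U^*dU)^{2j+1}
\]
takes the value $\int_X\ch_j(P)$ on $0\le\theta\le2\pi$, and half of this value on $0\le\theta\le\pi$. On families of loops it is a homotopy invariant, so it equals $\int_X\ch_j(w_X)$.

As Section \ref{s51} shows, a change of $J$ multiplies $S$ by a constant matrix, and $S(\infty)$ does not depend on $V$. We may thus take $J=-1$. The zero energy side of $q(\Om)$ is then $e^{i\theta P_0}$ with $0\le\theta\le\pi$, and the infinite energy side contributes nothing for $j\ge1$. This proves \eqref{chern}.

\section{One dimensional scattering}\label{s5}

\subsection{The wave operator}\label{s51}

We use the following facts from \cite[Chapters 3 and 4]{AW}. For $\operatorname{Im}k\ge0$, the Jost solution $f(x,k)=e^{ikx}h(x,k)$ is determined by
\begin{equation}\label{jost}
h(\infty,k)=1,\qquad h'(x,k)=-\int_x^\infty e^{2ik(y-x)}V(y)h(y,k)\,dy .
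\end{equation}
The function $h$ is continuous in $(x,k,V)$. Uniformly on bounded sets of potentials, it is bounded and equal to $1+O(1/|k|)$. One has $f(\cdot,k)=We^{ik\cdot}$, where $W-1$ has a kernel $\sum_{j\ge1}B_j(x,y)$ supported in $y>x$. The term $B_j$ is a homogeneous polynomial of degree $j$ in $V$, and
\[
|B_j(x,y)|\le\frac{\|V\|^{j-1}}{2\,(j-1)!}\,\tau\Big(\frac{x+y}2\Big),\qquad\tau(x)=\int_x^\infty|V|.
\]
The matrix $\F(k)=\mathsf af(0,k)+\mathsf bf'(0,k)$ is invertible for real $k\ne0$. In the upper half-plane $\det\F$ vanishes exactly where $k^2$ is an eigenvalue, to an order equal to the multiplicity. The wave operators are asymptotically complete, and the eigenvalues are negative and finite in number. Finally,
\[
S(k)=-\F(k)^{-1}\F(-k)J,
\]
and $\Om$ maps $\int_0^\infty(e^{-ikx}J+e^{ikx})g(k)\,dk$ to $\int_0^\infty\big(f(x,-k)J+f(x,k)S(k)\big)g(k)\,dk$.

By \cite{KR07,KR08}, the operator $T$ maps the first of these integrals to $\int_0^\infty e^{ikx}g(k)\,dk$. Therefore
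\[
\Om=W\big(1+T(S-1)\big).
\]
Since $\int x\tau(x)^2dx\le\|V\|^2$, the operator $W-1$ is Hilbert--Schmidt and depends continuously on $V$. To apply Lemma \ref{ind}, it remains to show that $S$ is jointly continuous on $[0,\infty]\times\V_{N,M}$.

This is clear for $0<k<\infty$. For real $k\neq0$ we have $(\mathsf a+ik\mathsf b)(\mathsf a+ik\mathsf b)^*=\mathsf{aa}^*+k^2\mathsf{bb}^*$. Hence $\|(\mathsf a+ik\mathsf b)^{-1}\mathsf b\|\le1/|k|$ and $\F(k)=(\mathsf a+ik\mathsf b)(1+O(1/k))$. So $S(k)$ differs by $O(1/k)$ from the rational scattering matrix of $V=0$, which settles $k=\infty$.

At $k=0$ we need a locally uniform version of the low energy limit in \cite{AW}. For $\xi\in\C^n$ let $\phi_\xi$ be the zero energy solution with $\phi_\xi(0)=\mathsf b^*\xi$ and $\phi_\xi'(0)=-\mathsf a^*\xi$. These are all the solutions which obey the boundary condition, and
\[
\xi^*\F(k)=(\phi_\xi^*f'-\phi_\xi'^*f)(0,k).
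\]
For $k=0$ this Wronskian is constant in $x$, and it vanishes exactly when $\phi_\xi$ is bounded. So the orthogonal projection $Q$ onto $\ker\F(0)^*$ has rank $M$ and is continuous on $\V_{N,M}$.

Let $\xi\in\Ran Q$. Then $\phi_\xi=f(\cdot,0)\phi_\xi(\infty)$, and $\phi_\xi(\infty)$ depends continuously on $(\xi,V)$. The derivative of the Wronskian is $-k^2\phi_\xi^*f$. Integrating this, and then integrating by parts, we find
\[
\xi^*\F(k)=ik\Big[(\phi_\xi^*h)(0,k)+\int_0^\infty(\phi_\xi^*h)'(x,k)\,e^{ikx}\,dx\Big],
\]
first for $\operatorname{Im}k>0$ and then by continuity for real $k$. By \eqref{jost} and dominated convergence, the bracket is jointly continuous. At $k=0$ it equals $\phi_\xi(\infty)^*$. Hence
\[
\tilde\F(k)=\big(1+\tfrac ikQ\big)\F(k)
\]
is jointly continuous up to $k=0$.

The matrix $\tilde\F(0)$ is invertible. Indeed, $\tilde\F(0)\eta=0$ implies $\F(0)\eta=0$. Then $\eta=\phi_\xi(\infty)$ for some $\xi\in\Ran Q$, and $0=\xi^*\tilde\F(0)\eta=-|\eta|^2$. It follows that
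\begin{equation}\label{Sreg}
S(k)=-\tilde\F(k)^{-1}\Big(1-Q+\frac{k+i}{k-i}\,Q\Big)\tilde\F(-k)\,J
\end{equation}
is jointly continuous at $k=0$. The idempotent $\tilde\F(0)^{-1}Q\tilde\F(0)$ has range $\ker\F(0)=\Ran P_0$. Since $S(0)$ is unitary, it equals $P_0$, and $S(0)=(2P_0-1)J$. This completes the proof of Theorem \ref{T1} in Setting I.

\subsection{Bound state data}

From now on both operators carry the Dirichlet condition, so $\mathsf a=1$, $\mathsf b=0$ and $J=-1$. Put $\V_N=\bigcup_M\V_{N,M}$.

A pair formed by an $N\times N$ matrix $Z$ and an $n\times N$ matrix $C$ is called observable if no eigenvector of $Z$ lies in $\ker C$. Let $\D_N$ be the space of observable pairs $(\kappa,C)$ with $\kappa$ positive definite, modulo $U(N)$.

For $V\in\V_N$, let the columns of $\Psi$ be an orthonormal basis of bound states, and write $H\Psi=-\Psi\kappa^2$. Then
\[
\beta(V)=(\kappa,\Psi'(0))
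\]
defines a continuous map $\beta:\V_N\to\D_N$. We shall show that $(\beta,P_0)$ classifies the families in $\V_{N,M}$ up to homotopy.

The first step removes the tail of the potential. On $\fh=\{g:g(0)=0,\ g'\in L^2\}$, the form $\fq_V(g)=\int|g'|^2+g^*Vg$ is a compact perturbation of the squared norm. Its index, that is, the maximal dimension of a negative subspace, is $N$. Its nullity is $M$.

Let $\V^r_N\subset\V_N$ be the set where the restriction of $\fq_V$ to $H^1_0(0,r)$ already has index $N$. These sets are open, increase with $r$ and cover $\V_N$. Thus every family lies in one of them. Let $\I_N^r\subset L^1(0,r)$ be the set of potentials whose form on $H_0^1(0,r)$ is nondegenerate of index $N$.

\begin{lemma}\label{tail}
There are a Banach space $\mathcal U_0$ and a homeomorphism
\[
\V_N^r\longrightarrow\I_N^r\times\{Y\in M_n(\C):Y\ge0\}\times\mathcal U_0
\]
whose first component is the restriction to $[0,r]$, and for which $M=\dim\ker Y$. On $\V_N^r\cap\V_{N,M}$ the maps $\ker Y$ and $\Ran P_0$ into $\Gr_M(\C^n)$ are homotopic. In particular, $(V|_{[0,r]},P_0)$ is a homotopy equivalence from this set to $\I_N^r\times\Gr_M(\C^n)$.
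\end{lemma}

\begin{proof}
On the $\fq_V$-orthogonal complement of a maximal negative subspace the form is nonnegative. Hence, if a subspace carries the full index, a null vector of the restricted form is a null vector of $\fq_V$.

Apply this to $H^1_0(0,r)\oplus\fh_r$, where $\fh_r$ consists of the $g\in\fh$ which vanish on $[0,r]$. A null vector in either summand would be a zero energy solution vanishing on an interval. So $V|_{[0,r]}\in\I_N^r$, and $\fq_V$ is positive definite on $\fh_r$.

It follows that $\psi=f(\cdot,0)$ is invertible on $[r,\infty)$. Otherwise some $\psi\eta$, cut off at one of its zeros, would be an isotropic vector in $\fh_r$. The matrix $u=\psi'\psi^{-1}$ is Hermitian and satisfies $V=u'+u^2$ and $|u|\le C\tau$. It therefore lies in the Banach space
\[
\mathcal U=\Big\{u=u^*:\ u(\infty)=0,\ \int_r^\infty(1+x)|u'|\,dx<\infty\Big\},
\]
and depends continuously on $V$ by \eqref{jost}.

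Conversely, for $u\in\mathcal U$ the function $u$ is integrable and $xu$ is bounded. So $u'+u^2$ has a finite first moment, and its form on $\fh_r$ is $\int|g'-ug|^2$. The solution of $\psi'=u\psi$ with $\psi(\infty)=1$ is its Jost solution at zero energy. Thus the tails which are positive on $\fh_r$ are parametrized homeomorphically by $\mathcal U$.

Let $\varphi$ be the zero energy solution with $\varphi(0)=0$ and $\varphi'(0)=1$. On the $\fq_V$-orthogonal complement of $H^1_0(0,r)\oplus\fh_r$, the form equals $g(r)^*Yg(r)$, where
\[
Y=\varphi'(r)\varphi(r)^{-1}-u(r).
\]
The total index is $N$ exactly when $Y\ge0$, and the nullity is $\dim\ker Y$. As third coordinate we take $u-u(r)e^{r-x}$, which ranges over $\mathcal U_0=\{u\in\mathcal U:u(r)=0\}$.

Finally $\ker Y=\psi(r)\Ran P_0$, and $\psi(x)\Ran P_0$ for $r\le x\le\infty$ is the required homotopy. The matrices $Y\ge0$ of nullity $M$ retract linearly onto the projections with the same kernel, which gives the last assertion.
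\end{proof}

The second step is the Gel'fand--Levitan insertion of bound states (see \cite{AW}), written so that eigenvalues may collide. Let $\W_N$ be the set of Hermitian potentials in $L^1_{\rm loc}[0,\infty)$ whose form has index $N$ on the compactly supported elements of $\fh$. It carries the topology of $L^1_{\rm loc}$, and no decay is required. The set $\W_0$ is convex and contains $0$.

\begin{lemma}\label{GL}
There are continuous maps $\alpha:\W_0\times\D_N\to\W_N$ and $\V_N\ni V\mapsto V_0\in\W_0$ such that $V=\alpha(V_0,\beta(V))$. Moreover, $\alpha(0,\cdot)$ is continuous from $\D_N$ to $\V_N$ and is a right inverse of $\beta$.
\end{lemma}

\begin{proof}
Given $V_0$ and $(\kappa,C)$, solve $-\Phi''+V_0\Phi=-\Phi\kappa^2$ with $\Phi(0)=0$ and $\Phi'(0)=C$. Put
\[
\Gamma=1+\int_0^x\Phi^*\Phi,\qquad\Psi=\Phi\Gamma^{-1},\qquad V=\alpha(V_0,\kappa,C)=V_0-2(\Phi\Gamma^{-1}\Phi^*)'.
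\]
Differentiation gives $\Phi^*\Phi'-\Phi'^*\Phi=[\Gamma,\kappa^2]$, and then
\[
-\Psi''+V\Psi=-\Psi\kappa^2,\qquad\Psi'(0)=C,\qquad\int_0^x\Psi^*\Psi=1-\Gamma(x)^{-1}.
\]
For $g$ of compact support let $\eta(x)=\int_x^\infty\Psi^*g$ and $Dg=g-\Phi\eta$. The map $D$ is bijective, with inverse $g\mapsto g+\Psi\int_x^\infty\Phi^*g$. On functions of compact support in the operator domain it satisfies
\[
(-\partial^2+V_0)D=D(-\partial^2+V),\qquad|Dg|^2=|g|^2+(\eta^*\Gamma\eta)'.
\]
Polarizing the second identity and integrating, we obtain
\begin{equation}\label{qq}
\fq_V(g)=\fq_{V_0}(Dg)-|\kappa\,\eta(0)|^2 .
\end{equation}

If $V_0\in\W_0$, then $\fq_V$ is semibounded and has index at most $N$. In an eigenbasis of $\kappa$, the columns $\psi$ of $\Psi$ are square integrable solutions with negative energies $\lambda$. They are independent, by observability. For real cutoffs $\chi$ one has $\fq_V(\chi\psi)=\lambda\|\chi\psi\|^2+\|\chi'\psi\|^2$. Applied to differences of cutoffs, this shows that $\psi$ is in the domain of the closure of $\fq_V$. So the columns are eigenfunctions of the Friedrichs extension, and $V\in\W_N$.

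Conversely, let $V\in\V_N$ have orthonormal bound states $\Psi$. Define
\[
\Gamma^{-1}=\int_x^\infty\Psi^*\Psi>0,\qquad\Phi=\Psi\Gamma,\qquad V_0=V+2(\Psi\Gamma\Psi^*)'.
\]
The same differentiation shows that $\Phi$ solves the equation with potential $V_0$, and that $\Gamma'=\Phi^*\Phi$. Thus $V=\alpha(V_0,\beta(V))$. By \eqref{qq} and the spectral theorem, $\fq_{V_0}\ge0$. Both constructions are invariant under $U(N)$ and continuous into $L^1_{\rm loc}$.

For $V_0=0$ we have $\Phi e^{-\kappa x}=\frac12C\kappa^{-1}(1-e^{-2\kappa x})$, and
\[
e^{-\kappa x}\Gamma e^{-\kappa x}\longrightarrow\frac14\int_0^\infty e^{-\kappa s}\kappa^{-1}C^*C\kappa^{-1}e^{-\kappa s}\,ds\qquad(x\to\infty).
\]
The limit is positive definite, by observability. Both functions converge exponentially together with their derivatives, locally uniformly in $(\kappa,C)$. Hence $V$ decays exponentially, locally uniformly. Also $\Gamma^{-1}\to0$, so that $\Psi$ is orthonormal and $\beta(V)=(\kappa,C)$.
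\end{proof}

\begin{lemma}\label{class}
For every $X$, the map $(\beta,P_0)$ induces a bijection between the homotopy classes of families in $\V_{N,M}$ and those in $\D_N\times\Gr_M(\C^n)$.
\end{lemma}

\begin{proof}
Let $(\delta,P)$ be a family in $\D_N\times\Gr_M(\C^n)$. The family $\alpha(0,\delta)$ lies in some $\V_N^r$. Replace its coordinate $Y$ by $1-P$. The new family lies in $\V_{N,M}$, and its $P_0$ is homotopic to $P$. It is homotopic to $\alpha(0,\delta)$ in $\V_N$, so its $\beta$ is homotopic to $\delta$. This proves surjectivity.

Now take two families with homotopic images. The homotopy $\alpha(tV_0,\beta(V))$ joins each of them to $\alpha(0,\beta(V))$, so they are homotopic in $\W_N$. By compactness, there is one $r$ such that the index is attained on $H_0^1(0,r)$ throughout the homotopy. The restricted forms are nondegenerate, by the argument at the start of the proof of Lemma \ref{tail}. So the restrictions to $[0,r]$ are homotopic in $\I_N^r$, and Lemma \ref{tail} gives injectivity.
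\end{proof}

\subsection{The scattering loop}

Let $\Q_N$ be the space of observable pairs $(Z,C)$, modulo similarity, such that the spectrum of $Z$ lies in the open right half-plane. The Gramian $\Lambda=\int_0^\infty e^{-tZ^*}C^*Ce^{-tZ}dt$ is positive definite. Put
\[
\Xi(k)=1-C\Lambda^{-1}(Z^*+ik)^{-1}C^*,\qquad\text{so that}\qquad\det\Xi(k)=\frac{\det(ik-Z)}{\det(ik+Z^*)}.
\]
By Liv\v sic's realization theorem \cite{Br}, $\Xi$ is a bijection from $\Q_N$ onto the rational matrix functions of degree $N$ which are unitary on $\R$, equal $1$ at infinity and have no pole in the lower half-plane.

We first show that the natural map $\D_N\to\Q_N$ is a homotopy equivalence. Each class in $\Q_N$ has a representative with $\Lambda=1$, unique up to $U(N)$. This normalization means that $Z=iB+\frac12C^*C$ with $B=B^*$. For such $Z$, the spectral condition and the observability of $(Z,C)$ are each equivalent to the observability of $(B,C)$. Therefore
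\[
(\kappa,C)\longmapsto\Big((1-t)\kappa+t\big(i\log\kappa+\tfrac12C^*C\big),\,C\Big),\qquad0\le t\le1,
\]
is a homeomorphism $\D_N\to\Q_N$ at $t=1$. For $t<1$ it also takes values in $\Q_N$. Indeed, the real part is positive definite, and an eigenvector in $\ker C$ would be an eigenvector of $\kappa$. At $t=0$ it is the natural map.

Next, take $z=(k-i)/(k+i)$. Then $\Xi$ identifies $F_N$ with the set of classes for which the spectrum of $Z$ is $\{1\}$. We claim that the inclusion $F_N\subset\Q_N$ is a homotopy equivalence.

In the normalization $\Lambda=1$ we have $\tr C^*C=2\operatorname{Re}\tr Z$, and the off-diagonal entries of a triangular form of $Z$ are entries of $C^*C$. So the classes whose spectrum lies in a given compact subset of the half-plane form a compact set. Consequently the deformation $Z\mapsto1+s(Z-1)$, $s\downarrow0$, moves any compact set into any neighbourhood of $F_N$. It also preserves $F_N$. As a compact analytic subset of the manifold $\Q_N$, the set $F_N$ is a subcomplex of a triangulation, and hence a deformation retract of a neighbourhood. All relative homotopy groups thus vanish, which proves the claim.

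Let $\gamma$ be the composite of $\beta$ with the equivalences $\D_N\to\Q_N\to F_N$. The space $F_N\times\Gr_M(\C^n)$ is simply connected. Lemma \ref{class}, applied to a point and to a circle, shows that $\V_{N,M}$ is simply connected as well. Applied to spheres, it then shows that $(\gamma,P_0)$ is a weak equivalence.

It remains to deform $q(\Om)$ into the loop $\Xi$ attached to $\beta(V)$. We may do this in $GL_n(\C)$. By \eqref{loop} and \eqref{Sreg}, the loop $q(\Om)$ has the form
\[
\tilde\F(k_1)^{-1}(1-Q+\zeta Q)\tilde\F(k_2),
\]
where $\zeta$ runs from $1$ to $-1$ along the upper half circle and returns the same way. Shrinking the path of $\zeta$ to the point $1$ leaves $\tilde\F(k)^{-1}\tilde\F(-k)$, $k\ge0$. Here $(k_1,k_2)$ runs from the diagonal of $[-\infty,\infty]^2$ to the corner $(\infty,-\infty)$. Sliding this path to the side $k_2=-\infty$ gives the loop $\tilde\F(k)^{-1}$, $k\in\R$.

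Let $\epsilon$ be half the least eigenvalue of $\kappa$, or $\epsilon=1$ if $N=0$. Move the line $\R$ to $\R+i\epsilon$, and write
\[
\tilde\F^{-1}=(\Xi\F)^{-1}\;\Xi\;\big(1+\tfrac ikQ\big)^{-1}.
\]
If $\psi$ is a bound state of energy $-\kappa_j^2$, then $\psi'(0)^*\F(i\kappa_j)=0$, because this is the Wronskian of two decaying solutions. So $\F$ cancels the simple poles of $\Xi$. Comparing determinants, we see that $\Xi\F$ is holomorphic and invertible in the upper half-plane, and it tends to $1$ at infinity. The same is true of $1+\frac ikQ$.

These two factors are contracted to $1$ by sending their arguments to $i\infty$. The remaining loop $\Xi(\cdot+i\epsilon)$ is then moved back to $\Xi$. All these homotopies are continuous in $V$. This proves the first part of Theorem \ref{T2}.

\subsection{Scalar potentials on the line}

For $n=1$ the space $\D_N=\{0<\kappa_1<\dots<\kappa_N\}\times(0,\infty)^N$ is contractible. A family in $\I_N^r$ extends to a family in $\V_N^r$, which is null homotopic in $\W_N$ by Lemma \ref{GL}. Its restriction to a long interval $[0,r']$ is then null homotopic in $\I_N^{r'}$. Restricting to the intermediate intervals and rescaling them to $[0,r]$, we see that the original family is null homotopic. So $\I_N^r$ is weakly contractible.

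On the line, repeat the proof of Lemma \ref{tail} with the interval $[-r,r]$ and two tails. Now $Y$ is a real symmetric $2\times2$ matrix. Its diagonal entries are free parameters. Its off-diagonal entry is determined by $V|_{[-r,r]}$ and is never zero. The matrices $Y\ge0$ are therefore parametrized by $Y_{11}>0$ and $\det Y\ge0$, and $M=1$ corresponds to $\det Y=0$.

For either value of $M$, the set of potentials is thus an increasing union of open subsets homotopy equivalent to $\I_N^{2r}$. This proves the second part of Theorem \ref{T2}.

\section{Scattering in dimension three and higher}\label{s6}

We treat $M=0$ in Sections \ref{s61}--\ref{s63}, and $M=1$ in Section \ref{s64}.

\subsection{The wave operator}\label{s61}

We use the following standard facts \cite{Ya}. The operator $\mathcal G(k)=v(H_0-k^2-i0)^{-1}v$ is compact and norm continuous for $k\ge0$, and it tends to $0$ at infinity. With $U=V/v^2$, the operator $1+\mathcal G(k)U$ is invertible for $k>0$, and also for $k=0$ if $M=0$. The wave operators are asymptotically complete.

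It follows that $v(H-k^2\mp i0)^{-1}v$ is bounded uniformly in $k\ge0$, locally uniformly on the open set $\V_{N,0}$. Hence $\int\|ve^{-itH}g\|^2dt\le C\|g\|^2$ for $g$ in the absolutely continuous subspace. Let $V'$ be close to $V$. For $g'$ in the absolutely continuous subspace of $H'$, Cook's formula gives
\[
|\langle g',(\Om'_\pm-\Om_\pm)g\rangle|\le\|V'-V\|\int_\R\|ve^{-itH'}g'\|\,\|ve^{-itH}\Om_\pm g\|\,dt .
\]
Therefore $\|\Om'_\pm-\Om_\pm\|\le C\|V'-V\|+\|P_p'-P_p\|$. The projection $P_p$ is continuous because its rank is constant. So $\Om$ and $S$ are norm continuous on $\V_{N,0}$.

For $V\in C_c^\infty\cap\V_{N,0}$, formula \eqref{form} holds and $S$ is a continuous loop based at $1$. This is proved in \cite{RT} for $d=3$ and in \cite{AR} for $d\ge4$. Note that only the limits of $T$ at $A=\pm\infty$ matter here, since $S(0)=S(\infty)=1$. By density both statements hold on $\V_{N,0}$, and Lemma \ref{ind} gives Theorem \ref{T1} for $M=0$.

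\subsection{Non-local potentials}\label{s62}

In this subsection and the next, all functions are real. The embedding of $\dot H^1$ in $\fL=L^2(v^2dx)$ is compact. So the form $\fq_V(g)=\int|\nabla g|^2+Vg^2$ defines an operator $L$ in $\fL$ with discrete eigenvalues $\mu_1<\mu_2\le\mu_3\le\cdots$, and
\[
\V_{N,0}=\{V:\mu_N<0<\mu_{N+1}\}.
\]
The set $\V_{0,0}=\{\mu_1>0\}$ is convex, so we assume $N\ge1$.

Call a closed semibounded form in $\fL$ with compact resolvent \emph{admissible} if $\mu_1<\mu_2$ and $\mu_N<0<\mu_{N+1}$. The form need not be densely defined. Let $e\in\Gr_{N-1}(\fL)=BO(N-1)$ be the span of its eigenvectors for $\mu_2,\dots,\mu_N$. Admissibility is an open condition, and $e$ is continuous, for norm convergence of resolvents below the spectrum.

For a potential, project the space of bound states orthogonally in $\fL$ onto the first $N$ eigenvectors of $L$. This map is injective, since $\fq_V\ge0$ on the kernel of the projection. It sends the ground state of $H$ to a vector with a positive component along that of $L$. So $e$ is isomorphic to the bundle in Theorem \ref{T3}, and it suffices to prove the following.

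\begin{lemma}\label{ext}
Let $D$ be a closed ball of any finite dimension. Let $V:\partial D\to\V_{N,0}$ be continuous, and let $E:D\to\Gr_{N-1}(\fL)$ extend $e\circ V$. Then $V$ has an extension $D\to\V_{N,0}$ for which $e\circ V$ is homotopic to $E$ relative to $\partial D$.
\end{lemma}

We first solve this extension problem with admissible forms
\begin{equation}\label{nl}
\fq_y(g)=\fq_{V_y}(g)-\iint\mathsf K_y(x,x')g(x)g(x')\,dx\,dx',\qquad y\in D.
\end{equation}
The kernel $\mathsf K_y$ will be symmetric, nonnegative, continuous in $(y,x,x')$, supported in a fixed compact set, and zero for $y\in\partial D$.

Extend $V$ to $D$ in any continuous way, with no spectral condition. Let $\phi_y>0$ be the normalized ground state of $L_y$. By elliptic regularity, $\phi_y(x)$ is jointly continuous. For a closed hyperplane of $\fL$, the inclusion of Grassmannians is a weak equivalence. Also, the bundle of hyperplanes $\phi_y^\perp$ is trivial over $D$. We may therefore deform $E$, relative to $\partial D$, so that $E_y\perp\phi_y$.

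Write $\Pi$ for orthogonal projections in $\fL$, and consider
\begin{equation}\label{Lt}
L_y-t\big(\mathsf F_y+s'\,\Pi_{\phi_y}\big),\qquad\mathsf F_y=L_y-\max(L_y,1)+s\,\Pi_{E_y}.
\end{equation}
We take $t=1$ on $D$, and let $t$ decrease to $0$ across a collar attached to $\partial D$. The operator $\mathsf F_y$ has finite rank, is norm continuous in $y$ and commutes with $\Pi_{\phi_y}$.

For $t=1$, the restriction of \eqref{Lt} to $\phi_y^\perp$ is $\max(L_y,1)-s\Pi_{E_y}$. It has at most $N-1$ eigenvalues below $1$. By compactness of $D$, we can fix $s$ so large that it always has $N-1$ negative eigenvalues. Their eigenspace meets $E_y^\perp$ only in $0$. So it is a graph over $E_y$ and deforms linearly to $E_y$.

On the collar all operators in \eqref{Lt} commute, no eigenvalue changes sign, and $e=E_y$. Thus, for all large $s'$, the family \eqref{Lt} is admissible and solves the extension problem. Moreover, $\mu_2-\mu_1$ and the distance from $0$ to the spectrum are bounded below independently of $s'$.

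Now replace $\mathsf F_y$ by its compression to a large finite dimensional space of continuous functions of compact support. The error is small in norm, so the conclusions persist for all large $s'$. The new kernel is bounded and has compact support. We can therefore fix $s'$ so large that adding $s'\phi_y(x)\phi_y(x')$ makes it nonnegative.

Finally, multiply $\phi_y$ by a cutoff which equals $1$ on a large ball containing that support. This is again a small change in norm, and it keeps the kernel nonnegative. After absorbing the collar in $D$, we have obtained \eqref{nl}.

\subsection{Return to local potentials}\label{s63}

We now imitate the kernel $\mathsf K$ by a network of thin conducting wires. The use of complete graphs in dimension at least three goes back to Colin de Verdi\`ere \cite{CdV}. That highly conducting fibres produce non-local limits is known in homogenization theory \cite{CS}. We give a version with parameters.

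Say that continuous families of forms $\fq^l_y$ converge to $\fq_y$ if three conditions hold, the last two for every sequence $y_l\to y$:
\begin{itemize}
\item[(i)] $\fq_y^l(g)\ge\frac12\|\nabla g\|^2-C\|g\|^2_\fL$, with $C$ independent of $l$ and $y$;
\item[(ii)] $g_l\to g$ in $\fL$ implies $\liminf\fq^l_{y_l}(g_l)\ge\fq_y(g)$;
\item[(iii)] every $g$ in a core of $\fq_y$ is the limit of a sequence $g_l$ with $\fq^l_{y_l}(g_l)\to\fq_y(g)$.
\end{itemize}
Forms take the value $+\infty$ outside their domains. Let $\lambda>C$ and let $f_l$ converge weakly. By compactness of $\dot H^1\subset\fL$, the minimizers of $\fq^l_{y_l}(g)+\lambda\|g\|_\fL^2-2\langle f_l,g\rangle_\fL$ converge strongly to the minimizer of the limit problem. Hence the resolvents converge in norm, uniformly in $y$. We make three such approximations in turn.

\medskip\noindent\emph{Contacts.} Cover the spatial support of $\mathsf K$ by grid cubes $Q_i$ of side $h$ and centre $x_i$. Let $B_i$ be the concentric ball of radius $\theta h$, where $\theta=h^{1/d}$. Let $\fh_h$ be the space of $g\in\dot H^1$ which equal a constant $g_i$ on each $B_i$. On $\fh_h$ define
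\[
\fq_y^h(g)=\fq_{V_y}(g)-\sum_{i,j}c_{ij}g_ig_j,\qquad c_{ij}=h^{2d}\mathsf K_y(x_i,x_j)\ge0 .
\]
Poincar\'e's inequality gives
\[
\sum_i\int_{Q_i}|g-g_i|^2\le C\theta^{-d}h^2\|\nabla g\|^2=Ch\|\nabla g\|^2.
\]
So the sum differs from the double integral in \eqref{nl} by $o(1)\|\nabla g\|^2$. This gives (i) and (ii).

For (iii), let $g\in C_c^\infty$ and replace it by $g+\sum_i\chi_i\,(g(x_i)-g)$. Here $\chi_i$ is a standard cutoff, equal to $1$ on $B_i$ and supported in $2B_i$. The gradient changes by a bounded amount on a set of volume $O(\theta^d)$. Thus $\fq_y^h$ converges to $\fq_y$, and we fix a small $h$.

\medskip\noindent\emph{Wires.} Let $V^\flat_y$ equal $|B_i|^{-1}\sum_jc_{ij}$ on $B_i$ and vanish elsewhere. On $\fh_h$ we have
\[
\fq_y^h(g)=\int|\nabla g|^2+(V_y-V_y^\flat)g^2+\sum_{i<j}c_{ij}(g_i-g_j)^2 .
\]
For each pair $i<j$, choose a smooth embedded arc from inside $B_i$ to inside $B_j$. It should be radial near these two balls and avoid the other closed balls. Since $d\ge3$, the arcs can be chosen pairwise disjoint.

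Let $\ell_{ij}$ be the length of the arc outside the balls. Let $\mathcal T_{ij}$ be the tube formed by its normal discs of radius $\epsilon$, and let $\sigma_\epsilon\asymp\epsilon^{d-1}$ be the measure of such a disc. Put
\begin{equation}\label{loc}
\begin{gathered}
a_y=1+\epsilon^{-d}\sum_i1_{B_i}+\sum_{i<j}\frac{c_{ij}\ell_{ij}}{\sigma_\epsilon}\,1_{\mathcal T_{ij}},\\
\tilde\fq_y(g)=\int a_y|\nabla g|^2+(V_y-V_y^\flat)g^2 .
\end{gathered}
\end{equation}
We claim that $\tilde\fq_y$ converges to $\fq_y^h$ as $\epsilon\to0$. Condition (i) holds because $a_y\ge1$. This is where the sign of $\mathsf K$ is used.

For (ii), let $g^\epsilon\to g$ with bounded energies. Then $\int_{B_i}|\nabla g^\epsilon|^2=O(\epsilon^d)$, so $g\in\fh_h$. The squared $L^2(B_i)$ distance from $g^\epsilon$ to its mean is also $O(\epsilon^d)$.

Let $p^\epsilon(s)$ be the mean of $g^\epsilon$ over the normal disc at arc length $s$. Since $\epsilon^d/\sigma_\epsilon\to0$, the function $p^\epsilon$ tends to $g_i$ in $H^1$ on each compact part of the arc inside $B_i$. The same holds in $B_j$. By the Cauchy--Schwarz inequality,
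\[
\liminf\sigma_\epsilon^{-1}\int_{\mathcal T_{ij}}|\nabla g^\epsilon|^2\ \ge\ \liminf\int|(p^\epsilon)'|^2ds\ \ge\ \frac{(g_i-g_j)^2}{\ell_{ij}} .
\]
Together with the lower semicontinuity of $\int|\nabla g|^2$, this gives (ii).

For (iii), use the core of compactly supported Lipschitz functions $g$ which are constant near each closed ball. Near an arc, let $p$ be the function of $s$ which equals $g_i$ in $B_i$, equals $g_j$ in $B_j$, and is affine in between. Replace $g$ by $g+\chi_\epsilon(p-g)$ near each arc. Here $\chi_\epsilon$ is the logarithmic cutoff which equals $1$ at normal distance at most $\epsilon$ and $0$ beyond $\sqrt\epsilon$.

The arcs have codimension at least two, so $\int|\nabla\chi_\epsilon|^2\to0$ and the modification tends to $0$ in $\dot H^1$. The new function is constant on the balls and equals $p$ on $\mathcal T_{ij}$. The term of this tube therefore tends to $c_{ij}(g_i-g_j)^2$. This proves the claim, and we fix a small $\epsilon$.

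\medskip\noindent\emph{Smoothing.} Mollify the finitely many characteristic functions in $a_y$ and $V_y^\flat$. The coefficients converge boundedly almost everywhere, and $a_y\ge1$ is preserved, so (i)--(iii) hold once more. We may thus assume that $a_y-1$ and $V_y^\flat$ are continuous families in $C_c^\infty$.

\medskip\noindent\emph{End of the proof of Lemma \ref{ext}.} The forms $\tilde\fq_y$ are as close to $\fq_y$ as we wish, in the norm resolvent sense. For $y\in\partial D$ we have $V_y^\flat=0$. Attach a collar on which $a_y$ decreases linearly to $1$. The forms on this collar lie between $\fq_{V_y}=\fq_y$ and $\tilde\fq_y$. By monotonicity, their resolvents are at least as close to that of $\fq_y$ as the resolvent of $\tilde\fq_y$ is.

We have now solved the extension problem with admissible forms of the type \eqref{loc}, with $a_y=1$ on the boundary. Integration by parts gives
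\[
\tilde\fq_y(a_y^{-1/2}g)=\fq_{\tilde V_y}(g),\qquad\tilde V_y=\frac{\Delta\sqrt{a_y}}{\sqrt{a_y}}+\frac{V_y-V_y^\flat}{a_y}.
\]
For $0\le s\le1$, the forms $g\mapsto\tilde\fq_y(a_y^{-s/2}g)$ all have the same index and nullity. Their lowest eigenvalue is simple, by the Perron--Frobenius theorem. So they form an admissible homotopy which is constant on the boundary. Hence $\tilde V$ is the required extension. This proves Lemma \ref{ext}, and with it Theorem \ref{T3} for $M=0$.

\subsection{Half-bound states}\label{s64}

Let $d=3$ and $\rho>7$, and put $\V_N=\V_{N,0}\cup\V_{N,1}$. Fix a nonzero function $\chi\ge0$ in $C_c^\infty$. By unique continuation, each $\mu_j(V+\epsilon\chi)$ is strictly increasing in $\epsilon$. Adding $\epsilon\chi$ with small $\epsilon>0$ therefore moves any family in $\V_N$ into $\V_{N,0}$. So the inclusion $\V_{N,0}\subset\V_N$ is a weak equivalence. Note also that $P_p$ is continuous on all of $\V_N$.

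We first prove Theorem \ref{T1} for $M=1$. Formula \eqref{form} holds by \cite{RT}. Let $S_\epsilon$ be the scattering matrix of $V+\epsilon\chi$, and put $U_\epsilon=(V+\epsilon\chi)/v^2$. Then \cite{Ya}
\[
S_\epsilon(k)=1-\frac{ik}{8\pi^2}\,\mathcal Z(k)\,U_\epsilon\big(1+\mathcal G(k)U_\epsilon\big)^{-1}\mathcal Z(k)^*,\qquad(\mathcal Z(k)g)(\omega)=\int e^{-ik\omega\cdot x}vg\,dx,
\]
and $\mathcal G(k)=\mathcal G(0)+\frac{ik}{4\pi}|v\rangle\langle v|+O(k^2)$.

Let $\phi$ be a real half-bound state. The kernel of $1+\mathcal G(0)U_0$ is spanned by $v\phi$, and that of its adjoint by $U_0v\phi$. Between these two vectors, the first order term of $1+\mathcal G(k)U_\epsilon$ equals $-(b\epsilon-ib'k)$, where
\[
b=\int\chi\phi^2>0,\qquad b'=\frac1{4\pi}\Big(\int V\phi\Big)^2>0 .
\]
The Schur complement formula gives
\[
\big(1+\mathcal G(k)U_\epsilon\big)^{-1}=-\frac{|v\phi\rangle\langle U_0v\phi|}{b\epsilon-ib'k}+O(1),
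\]
and hence, for small $(k,\epsilon)\ne(0,0)$,
\[
S_\epsilon(k)=1-P_0+\frac{b\epsilon+ib'k}{b\epsilon-ib'k}\,P_0+O(k).
\]
The estimates are locally uniform on $\V_{N,1}$.

Taking $\epsilon=0$ shows that $q(\Om)$ is continuous on $\V_{N,1}$. Now pass to polar coordinates at the corner of the quadrant $k,\epsilon\ge0$. The function $S_\epsilon(k)$ extends continuously to radius zero, where it runs through $e^{i\theta P_0}$, $0\le\theta\le\pi$. So, along any family, the loop \eqref{loop} is homotopic to the loop $S_\epsilon$ for small $\epsilon>0$. Identity \eqref{fam} thus follows from the case $M=0$.

For Theorem \ref{T3}, it remains to show that the inclusion $\V_{N,1}\subset\V_N$ is a weak equivalence. We deform an arbitrary family in $\V_N$ into $\V_{N,1}$, in such a way that points of $\V_{N,1}$ stay there.

First switch off the potentials outside a large ball. At the same time add the multiple of $\chi$ which keeps $\mu_{N+1}$ fixed. By strict monotonicity this multiple is unique and continuous, and it is uniformly small if the ball is large. The compact set of parameters where $\mu_{N+1}=0$ does not change. On it, the simplicity of $\mu_{N+1}$ and the condition $\int V\phi\ne0$ persist. We may thus assume that all potentials are supported in one ball $B$.

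Let $W\ge0$ be a nonzero smooth radial function supported in $1<|x|<2$, and put $W_r=r^{-2}W(\cdot/r)$. Let $t_*>0$ be the least coupling for which $\fq_{-tW}$ is degenerate. Its null vector is unique up to a factor, and is positive and radial. So there is $\delta>0$ such that
\begin{equation}\label{gap}
t\int W_rg^2\le(1-\delta)\|\nabla g\|^2
\end{equation}
for all $r$, all $t\le t_*+\delta$ and all $g$ whose spherical means vanish.

Let $t_r(V)\ge0$ be the coupling at which $\mu_{N+1}(V-tW_r)=0$. For large $r$ it exists and is at most $t_*+\delta$ along the whole family. Indeed, $\fq_{-(t_*+\delta)W}$ is negative on some function in $C_c^\infty(\R^3\setminus\{0\})$. After dilation, its support is disjoint from $B$ and from the supports in a compactly supported negative subspace of $\fq_V$ of dimension $N$. The function $t_r$ is continuous, and it vanishes on $\V_{N,1}$.

We claim that $V-t_r(V)W_r$ has no null vector in $L^2$ when $r$ is large. Otherwise there are $r\to\infty$, potentials $V_r\to V$ in the family, and such null vectors $g_r$ with $\|\nabla g_r\|=1$.

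The spherical mean of $g_r$ is a multiple of $1/|x|$ near infinity, so it vanishes there. Outside $B$ it solves an ordinary differential equation, so it vanishes outside $B$. Apply \eqref{gap} to $g_r$ minus its spherical mean. Since $g_r$ is a null vector, we obtain $\int V_rg_r^2\le-\delta$. A weak limit $g$ of the $g_r$ is therefore nonzero. It is a null vector of $\fq_V$ whose spherical mean vanishes outside $B$, so $\int Vg=0$. This contradicts $V\in\V_N$ and proves the claim.

Any null space of dimension at least two contains a nonzero vector in $L^2$. Hence $V-t_r(V)W_r\in\V_{N,1}$, and $V-s\,t_r(V)W_r$ for $0\le s\le1$ is the required deformation. This completes the proofs of Theorems \ref{T1} and \ref{T3}.

\subsection{The plane}

The hypothesis $d\ge3$ in Theorem \ref{T3} is necessary. For $d=1$ this follows from Theorem \ref{T2}. For $d=2$ we use an argument of Cheng \cite{Ch}.

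Consider a family in $C_c^\infty(\R^2)$ with exactly $N$ negative eigenvalues. By Courant's theorem, each of the corresponding real eigenfunctions has at most $N$ nodal domains. A zero of order $\ell$ is surrounded by $2\ell$ sectors of alternating sign, and by planarity these belong to at least $\ell+1$ nodal domains. So $\ell<N$, and the map
\[
\psi\longmapsto\big(\partial^\alpha H^j\psi(0)\big)_{|\alpha|<N,\ 0\le j<N}
\]
is injective on the negative spectral subspace.

The bundle of these subspaces thus embeds in a trivial bundle whose rank depends only on $N$. For $N\ge2$ this excludes the sum of a trivial bundle and the tautological line bundle over a real projective space of large dimension. By Theorem \ref{T3}, that bundle does occur for every $d\ge3$.

\section{Conclusion}

The index formula of \cite{KR07} describes what the scattering map does to connected components. We have identified the map itself, for any number of channels on the half-line and for scalar potentials in dimension at least three. In these cases every cohomological invariant of a family of Hamiltonians is an invariant of its scattering matrix. In the range of Corollary \ref{Cor}, the homotopy class of the scattering matrix also determines the family up to deformation. For scalar potentials on the line, the original theorem is the only identity of this kind.

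Two questions are not settled here. We have not treated zero energy eigenvalues for $d\ge3$, nor the resonances of dimension four. In the plane we have shown that the answer differs from that in higher dimensions, but we do not know the homotopy type.

\end{document}
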